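\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title[An elementary proof of the Cascini--Panov theorem]{An elementary proof of the Cascini--Panov theorem on non-K\"ahler symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascini and Panov proved that $(T^2\times S^2)\#\CPb$ has no symplectic generic complex structure, and that it carries a symplectic form whose class is not K\"ahler for any complex structure. They obtain the form from the Li--Liu theorem, and thus from Seiberg--Witten theory. We construct such a form directly, by blowing up a linearly embedded ball in $(T^2\times S^2)/(\Z/2)^2$. The resulting proof uses no gauge theory, no pseudoholomorphic curves and no inflation.
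\end{abstract}

\maketitle

\section{Introduction}

A complex structure $J$ on a closed oriented $4$-manifold is \emph{symplectic generic} if every symplectic form $\omega$ with $c_1(\omega)=c_1(J)$ is cohomologous to a $J$-K\"ahler form. T.-J.~Li \cite{Li} asked whether every manifold underlying a K\"ahler surface with $p_g=0$ has such a complex structure. The main theorem of Cascini and Panov \cite[\S1 and \S3]{CP} gives a negative answer. We prove it in the following form.

\begin{theorem}
Let $X=(T^2\times S^2)\#\CPb$ and let $J$ be any complex structure on $X$. There is a symplectic form $\omega$ on $X$, compatible with the orientation and with $c_1(\omega)=c_1(J)$, whose cohomology class is not K\"ahler for $J$ or for any other complex structure on $X$. In particular, $X$ has no symplectic generic complex structure.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{CP} has three steps. The Enriques--Kodaira classification shows that $(X,J)$ is a blow-up of an elliptic ruled surface $Y$ with odd intersection form. Atiyah's classification of bundles \cite{At} and the geometry of the symmetric square of an elliptic curve then give an obstructing curve. Finally, a symplectic form that is negative on this curve is obtained by determining the exceptional sphere classes and applying Li and Liu's description of the symplectic cone when $b_+=1$ \cite{LL}. This last input is by far the deepest. It rests on Seiberg--Witten wall crossing, on Taubes's construction of pseudoholomorphic curves from Seiberg--Witten solutions, and on inflation.

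I know of no other proof in the literature; the recent papers \cite{Ni,LN} refer to \cite{CP} for the result. Non-K\"ahler symplectic classes have also been found on the blow-up of $T^4$ by Latschev, McDuff and Schlenk \cite{LMS}, and on the blow-up of an Enriques surface by Ning \cite{Ni}. The paper \cite{CP} contains a second, independent example, the Burniat surface, which is not treated here.

\subsection*{What is new}
The contribution of this note is the proof.
\begin{itemize}
\item The Li--Liu theorem is replaced by an explicit construction from two vectors in $\R^4$ and a group of order four (Lemma~\ref{ball}). This is the main simplification.
\item The obstructing curve comes from Riemann--Roch on the elliptic curve, with no list of bundles and no symmetric square (Lemma~\ref{pencil}).
\item Of the classification of surfaces we keep only (F2) below. The ruling is found by counting the zeros of a holomorphic $1$-form (Lemma~\ref{structure}).
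\end{itemize}
In outline, $Y$ has a symplectic form for which $2c_1(Y)$ has area $1$ and which contains a ball of capacity $2$. But every point of $Y$ lies on a holomorphic curve of class $2c_1(Y)$. After blowing up, we get an effective divisor of area $1-2<0$.

Several ideas are borrowed. The use of curves of class $2c_1(Y)$ is from \cite{CP}. The linear embedding of large balls in $T^2\times\R^2$ is due to Polterovich; see \cite[\S2]{Gu}. Ball embeddings are played against curves through a point in \cite{LMS}, following \cite{MP}. The quotient model of the twisted ruled surface is classical \cite{Su}, and the extension argument in Lemma~\ref{pencil} goes back to \cite{At}. Apart from the following textbook facts, everything we need from these sources is proved below.

\subsection*{Standard facts}
We identify homology and cohomology by Poincar\'e duality, and classes on a surface with their pull-backs to a blow-up.
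\begin{enumerate}
\item[(F1)] A compact complex surface with even $b_1$ is K\"ahler and has $b_+=2p_g+1$. If moreover $p_g=0$, it is projective \cite[Ch.~IV]{BHPV}.
\item[(F2)] A minimal projective surface with $c_1^2<0$ is a $\PP^1$-bundle over a curve \cite[Chs.~III and VI]{Be}.
\item[(F3)] A projective surface with a holomorphic submersion onto a curve, with fibres $\PP^1$, is $\PP(E)$ for a rank $2$ bundle $E$. Blowing up a point and contracting the strict transform of its fibre gives $\PP(E')$ with $\deg E'=\deg E-1$ \cite[Ch.~III]{Be}.
\item[(F4)] Suppose that a closed ball of capacity $\pi r^2=c$ embeds symplectically in a closed symplectic $4$-manifold $(Y,\Omega)$. Then $Y\#\CPb$ has an orientation-compatible symplectic form $\omega$ with $[\omega]=[\Omega]-ce$ and $c_1(\omega)=c_1(\Omega)-e$, where $e$ is the exceptional class \cite[\S7.1]{MS}.
\end{enumerate}
Facts (F1)--(F3) belong to the surface theory already used in \cite{CP}. Fact (F4) is the usual symplectic blow-up: remove the open ball and collapse the Hopf circles on its boundary.

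\section{The symplectic form}

Since $\pi_1SO(3)=\Z/2$, there are exactly two $S^2$-bundles with structure group $SO(3)$ over an oriented torus. They are distinguished by $w_2$.

\begin{lemma}\label{ball}
Let $Y$ be the nontrivial bundle, $f$ its fibre class, and $d$ the Euler class of its vertical tangent bundle. There is an orientation-compatible symplectic form $\Omega$ on $Y$ with
\[
c_1(\Omega)=d,\qquad [\Omega]\cdot d=\tfrac12,\qquad [\Omega]\cdot f>2,
\]
such that the closed ball of capacity $2$ embeds symplectically in $(Y,\Omega)$.
\end{lemma}

\begin{proof}
Let $T=\R^2/\Z^2$, with area $1$. In $\R^4$, with coordinates $(x_1,y_1,x_2,y_2)$ and $\omega_0=\sum dx_i\wedge dy_i$, put
\[
u=(2,0,0,0),\qquad v=(0,\tfrac12,2,0),\qquad \Lambda=\Z u+\Z v .
\]
Then $\omega_0(u,v)=1$. Splitting $\R^4$ into the span of $u,v$ and its symplectic complement, we see that $\R^4/\Lambda$ is symplectomorphic to $T\times\R^2$. Nonzero vectors of $\Lambda$ have length at least $2$, and the ball of capacity $2$ has radius $\sqrt{2/\pi}<1$. So the ball embeds in $T\times\R^2$, and hence in $T\times\Delta$ for some disc $\Delta$.

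Take a round sphere $S\subset\R^3$ centred at $0$, of area greater than $2$, and so large that $\Delta$ is symplectomorphic to a cap in the open positive octant. Let $G\cong(\Z/2)^2$ be the group of $2$-torsion points of $T$. Let it act on $T$ by translations, and on $S$ through an isomorphism with the group of diagonal matrices in $SO(3)$. The action on $T\times S$ is free and symplectic, so the product form descends to a form $\Omega$ on $(T\times S)/G$. The octant is disjoint from its three other images under $G$. Therefore $T\times\Delta$ embeds in the quotient, and so does the ball.

The quotient is the sphere bundle, over the torus $T/G$, of the sum of the three real line bundles given by the nontrivial characters of $G$. Their first Stiefel--Whitney classes are $\xi$, $\eta$, $\xi+\eta$, where $\xi,\eta$ is a basis of $H^1(T/G;\Z/2)$. Thus $w_2=\xi\eta+(\xi+\eta)^2=\xi\eta\ne0$, and we may identify the quotient with $Y$, preserving the orientations of base and fibre.

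The tangent bundle is the symplectic direct sum of the vertical bundle and a trivial bundle, so $c_1(\Omega)=d$. We have $[\Omega]\cdot f=\operatorname{area}(S)>2$. Computing on the fourfold cover $T\times S$ gives $4\,[\Omega]\cdot d=\operatorname{area}(T)\,\chi(S)=2$.
\end{proof}

\section{The curve}

Let $E$ be a holomorphic bundle of rank $2$ and degree $1$ on an elliptic curve $\Sigma$. Put $M=\det E$, and let $p\colon Y=\PP(E)\to\Sigma$ be the bundle of lines in $E$. Since $K_\Sigma$ is trivial, $K_Y^{-1}$ is the vertical tangent bundle:
\begin{equation}\label{K}
K_Y^{-1}\cong \operatorname{Hom}\bigl(\OO(-1),\,p^*E/\OO(-1)\bigr)\cong\OO(2)\otimes p^*M .
\end{equation}

\begin{lemma}\label{pencil}
Every point of $Y$ lies on a divisor in $|-2K_Y|$.
\end{lemma}

\begin{proof}
By Riemann--Roch, every vector bundle of positive degree on $\Sigma$ has a nonzero section. Let $L$ be one of the three line bundles of order $2$ on $\Sigma$. We first find a nonzero map $\phi\colon E\to E\otimes L$.

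If $E$ has a line subbundle $N$ of positive degree, then $\deg(E/N)\le0<\deg (N\otimes L)$. So there is a nonzero composite $E\to E/N\to N\otimes L\subset E\otimes L$. Otherwise, neither $E$ nor $E\otimes L$ has such a subbundle, so their nonzero sections vanish nowhere. Both have determinant $M$, so both are extensions of $M$ by $\OO_\Sigma$. These extensions do not split, because $\deg M>0$. As $H^1(M^{-1})$ is one-dimensional, $E\cong E\otimes L$.

By \eqref{K}, the fibrewise quadratic map $w\mapsto w\wedge\phi(w)$ from $E$ to $M\otimes L$ is a section of $K_Y^{-1}\otimes p^*L$. If it vanished identically, $\phi$ would be scalar on every fibre and would give a nonzero section of $L$, which is impossible. Let $D_L$ be its divisor. Then $2D_L\in|-2K_Y|$. Different choices of $L$ give different divisors, since $p^*$ is injective on line bundles. Hence $|-2K_Y|$ contains a pencil, and a pencil has a member through every point.
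\end{proof}

\section{The complex structures}

The manifold $X$ has $\pi_1=\Z^2$, $b_+=1$, $b_-=2$ and Euler characteristic $\chi=1$. Let $f_0$ be the class of $\{\mathrm{pt}\}\times S^2$. It is primitive, and the cup product of any basis of $H^1(X;\Z)$ is $\pm f_0$.

\begin{lemma}\label{structure}
Every complex structure $J$ on $X$ induces the given orientation, and $(X,J)$ is the blow-up at one point of $\PP(E)$, for some bundle $E$ of rank $2$ and degree $1$ on an elliptic curve. The fibre class is $\pm f_0$.
\end{lemma}

\begin{proof}
By (F1), $b_+$ is odd for the complex orientation. So this is the given orientation, $p_g=0$, and $(X,J)$ is projective. We have $c_1^2=2\chi+3(b_+-b_-)=-1$ and $b_2=3$, so the surface is not minimal, by (F2). It is therefore the blow-up of a projective surface $Y$ with $\pi_1(Y)=\Z^2$, $b_2(Y)=2$ and $c_2(Y)=0$.

The Albanese map $p\colon Y\to\Sigma$ goes onto an elliptic curve. It is an isomorphism on $H_1(\,\cdot\,;\Z)$, and hence on $\pi_1$. So its fibre class $f$ is $\pm f_0$. Since $f$ is primitive, $f^2=0$ and $b_2(Y)=2$, we have $f^\perp=\Z f$ in $H^2(Y;\Z)$. An irreducible component of a fibre is orthogonal to $f$ and has positive area, so its class is a positive integer multiple of $f$. Thus every fibre is reduced and irreducible.

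The holomorphic $1$-form $p^*dz$ therefore has only isolated zeros, since a curve of zeros would be a multiple component of a fibre. The indices of the zeros are positive and add up to $c_2(Y)=0$. So there are no zeros, and $p$ is a smooth fibre bundle. Its fibre $F$ is a sphere, because
\[
0=\pi_2(\Sigma)\to\pi_1(F)\to\pi_1(Y)\xrightarrow{\ \cong\ }\pi_1(\Sigma)
\]
is exact. By (F3), $Y=\PP(E)$, and after changing the blow-down if necessary, $\deg E$ is odd. Tensoring $E$ with a line bundle makes its degree $1$.
\end{proof}

\section{Proof of the theorem}

By Lemma~\ref{structure}, $(X,J)$ is the blow-up of $Y=\PP(E)$ at a point $y$, with $\deg E=1$. The class $h=c_1(\OO(1))$, the fibre class $f$ and the exceptional class $e$ form a basis of $H^2(X;\Z)$. By \eqref{K}, the vertical Euler class of $Y$ is $d=c_1(Y)=2h+f$. We have
\[
c_1(J)=d-e,\qquad d\cdot e=0,\qquad d\cdot f=2,\qquad d^2=c_1(J)^2+1=0 .
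\]

Since $d$ is not divisible by $2$, the sphere bundle $Y$ is nontrivial. Lemma~\ref{ball} and (F4) give a symplectic form $\omega$ on $Y\#\CPb=X$ with $c_1(\omega)=d-e=c_1(J)$. Its class $a=[\Omega]-2e$ satisfies
\[
a\cdot d=\tfrac12,\qquad a\cdot e=2<a\cdot f .
\]
By Lemma~\ref{pencil}, some divisor in $|-2K_Y|$ passes through $y$. Its total transform minus the exceptional curve is an effective divisor of class $2d-e$. But
\begin{equation}\label{neg}
a\cdot(2d-e)=1-2<0 .
\end{equation}
So $a$ is not K\"ahler for $J$, and $J$ is not symplectic generic.

Now suppose that $a$ is K\"ahler for another complex structure $J'$, and define $d',f',e'$ for $J'$ in the same way. Both $e'$ and $f'-e'$ are classes of $J'$-holomorphic curves, so $0<a\cdot e'<a\cdot f'$. We show that the three classes are unchanged.
\begin{itemize}
\item By Lemma~\ref{structure}, $f'=\pm f$. As $a$ is positive on both, $f'=f$.
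\item The class $e'$ has square $-1$ and lies in $f^\perp=\Z e\oplus\Z f$, so $e'=\pm e+nf$. Both $a\cdot e$ and $a\cdot e'$ lie strictly between $0$ and $a\cdot f$, so $e'$ is $e$ or $f-e$. Now $c_1(J)\equiv f-e$ and $c_1(J')\equiv f-e'$ modulo $2$, and both reduce to $w_2(X)$. Hence $e'=e$.
\item The class $d'-d$ is orthogonal to $e$ and $f$, so $d'=d+mf$. Then $0=(d')^2=4m$, and $d'=d$.
\end{itemize}
By Lemma~\ref{pencil} applied to $J'$, the class $2d-e=2d'-e'$ is represented by an effective divisor on $(X,J')$. This contradicts \eqref{neg}. \qed

\end{document}
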